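\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rFh}{\mathrm{rFh}}
\newcommand{\FHC}{\mathrm{FHC}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title[A shortcut through the Zoo]{A shortcut through the Zoo of combinatorial Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Farkas, Jachimek, and Pelczar-Barwacz proved that the Banach space generated by the rapid Farah family is $\ell_1$-saturated and fails the Schur property. This note contains:

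(1) A short proof of their theorem, with no case distinction and no auxiliary seminorms. It rests on the observation that the first $s$ pieces of a set in the family can be exchanged for an earlier set with $s$ pieces.

(2) A single rounding lemma which gives both their complemented embedding theorem, and hence their presentation of Pe\l czy\'nski's space, and their example without copies of $c_0$ that is not $\ell_1$-saturated.
\end{abstract}

\maketitle

\section{Introduction}

Every hereditary family $\mc F$ of finite sets covering $\NN=\{1,2,\dots\}$, or another countable set, determines a norm on the finitely supported real vectors,
\[ \|x\|_{\mc F}=\max\bigg\{\sum_{i\in F}|x(i)|:F\in\mc F\bigg\}. \]
The completion $X_{\mc F}$ is called a \emph{combinatorial Banach space}, and the unit vectors form a $1$-unconditional basis of it. The smallest such family gives $c_0$ and the largest gives $\ell_1$.

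\smallskip
A Banach space has the \emph{Schur property} if its weakly null sequences are norm null. It is \emph{$\ell_1$-saturated} if each of its closed infinite-dimensional subspaces contains an isomorphic copy of $\ell_1$. The first property implies the second, and counterexamples to the converse go back to Bourgain and to Azimi and Hagler (see \cite{AH}). A combinatorial counterexample was found by Borodulin-Nadzieja, Farkas, Jachimek, and Pelczar-Barwacz \cite{Zoo}.

To describe it, split $\NN$ into the intervals $I_n=[2^{n-1},2^n)$. The \emph{pieces} of a finite set $F$ are the non-empty sets $F\cap I_n$, numbered $1,2,\dots$ from left to right. The \emph{density} of the piece $F\cap I_n$ is $|F\cap I_n|/|I_n|$. The \emph{rapid Farah family} is
\[ \rFh=\big\{F\subseteq\NN\text{ finite}:\text{for each $k$, the $k$th piece of $F$, if any, has density}\leq 1/k\big\}. \]

\begin{thm}[{\cite[Subsection 4.5, Theorem 4.12]{Zoo}}]\label{main}
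The space $X_{\rFh}$ is $\ell_1$-saturated and does not have the Schur property.
\end{thm}

We regard this as the main theorem of \cite{Zoo}, and our aim is to simplify its proof, the only one we know of.\footnote{All numbering and comparisons refer to the arXiv versions of \cite{Zoo} and \cite{AAW}.} The difficulty lies in joining the norming sets of successive vectors. If a set with $s$ pieces is placed in front of $F$, then the $k$th piece of $F$ moves to position $s+k$, where it may be too dense. In \cite{Zoo} every piece is thinned to fit its new position. The loss is controlled by a two-parameter family of seminorms, a comparison inequality between them, and a claim with two cases, the second of which is reduced to the first by a further blocking.

The closest related result is the $\ell_p$-saturation of Garling sequence spaces, due to Albiac, Ansorena, and Wallis \cite[Section 3]{AAW}. It covers the subspace of $X_{\rFh}$ formed by the vectors constant on each $I_n$. That proof also distinguishes two kinds of block sequences and estimates the cost of shifting the weights.

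\smallskip
The proof below differs in three ways:
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(a)] We delete the first $s$ pieces of $F$. All other pieces then keep their positions, so nothing is shifted or thinned. This one-line observation (Fact \ref{exchange}) replaces the whole shifting estimate.
\item[(b)] We normalize each block by its largest mass on a single interval, instead of by its norm. One construction then handles all block sequences.
\item[(c)] We check directly that the normalized indicators of the $I_n$ are weakly null. In \cite{Zoo} the failure of the Schur property is derived from a general characterization, whose proof uses the extreme points of the dual ball and a Rainwater--Simons type theorem.
\end{itemize}

The remaining ingredients are known. Finding $\ell_1$ among long, flat sums is the classical strategy for Lorentz sequence spaces (see \cite{ACL} and \cite[Section 4.e]{LT}), and both \cite{AAW} and \cite{Zoo} follow it. The harmonic lower bound in \eqref{flat} is a version of an estimate in Case 2 of the proof in \cite{Zoo}. Discarding a light initial part before gluing is a familiar gliding hump device; it is used for chains in $\NN^2$ in \cite[Section 3]{BFP}. The averaging argument in (c) is standard.

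\smallskip
In Section \ref{prelim} we fix notation and state the Selection Principle, the only result quoted in the proof of Theorem \ref{main}.

\smallskip
In Section \ref{rapid} we prove Theorem \ref{main}.

\smallskip
In Section \ref{prescribed}, which is independent of Section \ref{rapid}, we shorten the other principal construction of \cite{Zoo}, the one leading to Pe\l czy\'nski's universal space. The gain there is more modest. Section \ref{questions} poses a question linking the two constructions.

\section{Masses and block sequences}\label{prelim}

For a vector $x$ and a finite set $A$, we call $m_x(A)=\sum_{i\in A}|x(i)|$ the \emph{mass} of $x$ on $A$. The $q$ \emph{heaviest} points of a non-empty $A$ are $q$ points of $A$ at which $|x|$ is largest, with ties broken arbitrarily. They carry at least the fraction $q/|A|$ of $m_x(A)$. Since $\mc F$ is hereditary, every finitely supported $x$ has a \emph{norming set}, by which we mean an $F\in\mc F$ with $F\subseteq\supp(x)$ and $m_x(F)=\|x\|_{\mc F}$. We write $H_r=1+\frac12+\dots+\frac1r$ and $u_n=\chi_{I_n}/|I_n|$. The word \emph{interval} always refers to one of the $I_n$.

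\smallskip
A \emph{block sequence} is a sequence of non-zero vectors with finite, successive supports. We call it \emph{separated} if no interval meets two of these supports. As the intervals are finite, every block sequence has a separated subsequence.

\begin{thm}[Selection Principle \cite{BP}; see {\cite[Propositions 1.a.11 and 1.a.12]{LT}}]\label{selection}
In a Banach space with a basis the following hold:
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(i)] Every closed infinite-dimensional subspace contains a basic sequence equivalent to a block sequence.
\item[(ii)] Every weakly null sequence that is not norm null has a subsequence equivalent to a block sequence.
\end{itemize}
\end{thm}

Part (ii) is needed only in Example \ref{l2}.

\section{The rapid Farah family}\label{rapid}

In this section $\|\cdot\|=\|\cdot\|_{\rFh}$. The family $\rFh$ contains every interval. It is hereditary, because passing to a subset increases neither the density nor the position of a surviving piece.

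\begin{fact}\label{exchange}
Let $G,F\in\rFh$, and suppose that the intervals meeting $G$ precede those meeting $F$. If $G$ has $s$ pieces and $F'$ is the union of the pieces of $F$ in positions greater than $s$, then $G\cup F'\in\rFh$.
\end{fact}

\begin{proof}
The $k$th piece of $G\cup F'$ is the $k$th piece of $G$ if $k\leq s$, and the $k$th piece of $F$ if $k>s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The space is $\ell_1$-saturated.} By Theorem \ref{selection}(i), it suffices to find $\ell_1$ in the closed span of a separated block sequence $(x_j)$. Rescale each $x_j$ so that
\[ \max_n m_{x_j}(I_n)=1. \]
Then every sum $y=x_{p+1}+\dots+x_{p+r}$, where $p\geq0$ and $r\geq1$, satisfies
\begin{equation}\label{flat}
m_y(I_n)\leq 1\ \text{ for all }n,\qquad\text{and}\qquad \|y\|\geq H_r/2.
\end{equation}
The first inequality holds because $(x_j)$ is separated. For the second, given $j\leq r$, take an interval $I_n$ on which $x_{p+j}$ has mass $1$. Here $|I_n|\geq n\geq j$, so $\lfloor |I_n|/j\rfloor\geq |I_n|/(2j)$. Hence the $\lfloor |I_n|/j\rfloor$ heaviest points of $I_n$ form a set of density at most $1/j$ on which $y$ has mass at least $1/(2j)$. These $r$ sets are, in order, the pieces of a member of $\rFh$, which proves \eqref{flat}.

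\smallskip
Fix $\eps\in(0,1)$. We recursively choose successive sums $y_1,y_2,\dots$ of the above form and sets $F_k\subseteq\supp(y_k)$ such that
\begin{equation}\label{glue}
F_1\cup\dots\cup F_k\in\rFh\qquad\text{and}\qquad m_{y_k}(F_k)\geq(1-\eps)\|y_k\|.
\end{equation}
At step $k$, let $s$ be the number of pieces of $F_1\cup\dots\cup F_{k-1}$ (so $s=0$ if $k=1$). Since $H_r\to\infty$, \eqref{flat} provides a sum $y_k$, starting after all the $x_j$ used so far, with $\|y_k\|>s/\eps$. Take a norming set of $y_k$, delete its first $s$ pieces, and call the rest $F_k$. The first half of \eqref{glue} is Fact \ref{exchange}. The second half holds because, by \eqref{flat}, the deleted mass is at most $s<\eps\|y_k\|$.

For any scalars $a_1,\dots,a_K$, testing on the set $F_1\cup\dots\cup F_K$ gives
\[ \bigg\|\sum_{k=1}^K a_k\frac{y_k}{\|y_k\|}\bigg\|\geq\sum_{k=1}^K|a_k|\frac{m_{y_k}(F_k)}{\|y_k\|}\geq(1-\eps)\sum_{k=1}^K|a_k|. \]
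Together with the triangle inequality, this shows that $(y_k/\|y_k\|)$ is equivalent to the unit vector basis of $\ell_1$.

\smallskip
\emph{The Schur property fails.} We have $\|u_n\|=1$, since $I_n\in\rFh$. The mass of $u_n$ on a subset of $I_n$ is the density of that subset. As distinct pieces of a set occupy distinct positions, a sum of $r$ distinct vectors $u_n$ has norm at most $H_r$. If $(u_n)$ were not weakly null, there would be a functional $f$ with $f(u_n)\geq1$ for infinitely many $n$. Then $r\leq\|f\|H_r$ for all $r$, contradicting $H_r/r\to0$.
\end{proof}

\begin{rem}
The sets $F_k$ also give an explicit projection onto the closed span of $(y_k)$. Put $f_k(x)=\sum_{i\in F_k}\operatorname{sgn}(y_k(i))\,x(i)$. Then $f_k(y_l)=0$ for $l\neq k$, and \eqref{glue} yields $\sum_k|f_k(x)|\leq\|x\|$ and $f_k(y_k)\geq(1-\eps)\|y_k\|$. Thus $x\mapsto\sum_k f_k(x)\,y_k/f_k(y_k)$ is a projection of norm at most $1/(1-\eps)$.
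\end{rem}

\section{Prescribed subspaces and universality}\label{prescribed}

\subsection{Rounding up}
Let $Y$ be a Banach space with a normalized $1$-unconditional basis $(b_n)_{n\geq3}$. We identify $\sigma\in Y^*$ with the sequence $\sigma(n)=\sigma(b_n)$, so that $\sup_n|\sigma(n)|\leq\|\sigma\|_{Y^*}\leq\sum_n|\sigma(n)|$. For a finite subset $F$ of $\Omega=\bigcup_{n\geq3}I_n$ put $d_F(n)=|F\cap I_n|/|I_n|$. Following \cite[Subsection 4.6]{Zoo}, consider the hereditary cover of $\Omega$ given by
\[ \mc F(Y)=\big\{F\subseteq\Omega\text{ finite}:\|d_F\|_{Y^*}\leq1\big\}. \]
The next lemma replaces three separate computations of \cite{Zoo}: the lower estimate for $(u_n)$, the boundedness of the projection, and the estimate excluding $c_0$ when $Y=\ell_2$.

\begin{lem}\label{round}
Let $E\subseteq\Omega$ be finite, and let $t_n\in[0,1]$ satisfy $\|(t_nd_E(n))_n\|_{Y^*}\leq1/2$. Then for every finitely supported $x$,
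\[ \|x\|_{\mc F(Y)}\geq\sum_n t_n\,m_x(E\cap I_n). \]
\end{lem}

\begin{proof}
Form $F$ by keeping the $\lceil t_n|E\cap I_n|\rceil$ heaviest points of each $E\cap I_n$. Then $m_x(F)$ is at least the right-hand side. Since $0\leq d_F(n)-t_nd_E(n)\leq1/|I_n|$ and $\sum_{n\geq3}1/|I_n|=1/2$, we have $\|d_F\|_{Y^*}\leq1$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.14]{Zoo}}]\label{embed}
In $X_{\mc F(Y)}$, the normalized block sequence $(u_n)_{n\geq3}$ is equivalent to $(b_n)$ and spans a complemented subspace.
\end{thm}

\begin{proof}
On finitely supported vectors define
\[ Jy=\sum_n y(n)u_n\qquad\text{and}\qquad Qx=\sum_n\bigg(\sum_{i\in I_n}x(i)\bigg)b_n, \]
where $y=\sum_ny(n)b_n$. For $F\in\mc F(Y)$ we have $m_{Jy}(F)=\sum_nd_F(n)|y(n)|\leq\|y\|_Y$, so $\|J\|\leq1$. Given $\sigma\in Y^*$ of norm at most $1$, let $t_n=|\sigma(n)|/2$ and let $E$ be the union of the intervals meeting $\supp(x)$. Lemma \ref{round} applies by $1$-unconditionality, and gives
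\[ |\sigma(Qx)|\leq\sum_n|\sigma(n)|\,m_x(I_n)\leq2\|x\|_{\mc F(Y)}. \]
So $\|Q\|\leq2$. Both operators extend to the completions, and $QJ=\mathrm{id}_Y$. Hence $J$ is an isomorphic embedding and $JQ$ is a projection onto its range. Finally, $\|u_n\|_{\mc F(Y)}=1$ because $I_n\in\mc F(Y)$.
\end{proof}

\begin{exa}[{\cite[Example 4.15]{Zoo}}]\label{l2}
The space $X_{\mc F(\ell_2)}$ contains $\ell_2$, so it is not $\ell_1$-saturated. Suppose that it contains $c_0$. By Theorem \ref{selection}(ii), some normalized separated block sequence $(x_j)$ then has bounded partial sums. Let $E_j$ be a norming set of $x_j$ and let $E=E_1\cup\dots\cup E_r$. Put $t_n=1/(3j)$ if $I_n$ meets $E_j$, and $t_n=0$ if there is no such $j$. Then
\[ \|(t_nd_E(n))_n\|_2^2=\sum_{j=1}^r\frac{\|d_{E_j}\|_2^2}{9j^2}<\frac29<\frac14, \]
so Lemma \ref{round} gives $\|x_1+\dots+x_r\|_{\mc F(\ell_2)}\geq H_r/3$ for every $r$, a contradiction.
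\end{exa}

\subsection{A universal family}
Let $\FHC$ be the set of hereditary covers of $\NN$ by finite sets. A hereditary cover $\mc U$ of a countable set $T$ by finite sets is \emph{universal} if for each $\mc G\in\FHC$ there is an injection $e\colon\NN\to T$ such that $G\in\mc G$ iff $e[G]\in\mc U$. In \cite{Zoo} such a family is obtained as a Fra\"iss\'e limit. If only universality is wanted, one can be written down directly, borrowing the tree idea from Schechtman's construction of universal bases \cite{Sch}. Put
\begin{gather*}
e_{\mc G}(n)=\big(n,\{G\in\mc G:G\subseteq\{1,\dots,n\}\}\big),\\
T=\{e_{\mc G}(n):\mc G\in\FHC,\ n\in\NN\},\qquad \mc U=\{e_{\mc G}[G]:G\in\mc G\in\FHC\}.
\end{gather*}
Then $T$ is countable and $\mc U$ is a hereditary cover of $T$. Suppose that $e_{\mc G}[G]=e_{\mc G'}[G']$ with $\emptyset\neq G'\in\mc G'$. The first coordinates show that $G=G'$, and the second coordinate at $n=\max G$ shows that $G\in\mc G$. So $\mc U$ is universal.

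\begin{cor}[{\cite[Corollary 4.18]{Zoo}}]
If $\mc U$ is any universal family, then every Banach space with an unconditional basis is isomorphic to a complemented subspace of $X_{\mc U}$, and $X_{\mc U}$ is isomorphic to Pe\l czy\'nski's universal space.
\end{cor}

\begin{proof}
Renorm the given space $Y$ so that it has a normalized $1$-unconditional basis. By Theorem \ref{embed}, $Y$ embeds complementably in $X_{\mc F(Y)}$. By universality, the latter space is isometric to the range of a coordinate projection of $X_{\mc U}$. The last assertion follows from Pe\l czy\'nski's uniqueness theorem \cite[Corollary 4]{Pel}: up to isomorphism, only one space with an unconditional basis contains complemented copies of all such spaces.
\end{proof}

\section{A further question}\label{questions}

By Theorem \ref{embed}, if $X_{\mc F(Y)}$ is $\ell_1$-saturated, then so is $Y$. We have not settled the converse, which would turn every $\ell_1$-saturated space with an unconditional basis and without the Schur property into a combinatorial example of the same kind.

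\begin{que}
Suppose that $Y$ is $\ell_1$-saturated. Must $X_{\mc F(Y)}$ be $\ell_1$-saturated?
\end{que}

\end{document}
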